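\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\tNC}{\widetilde{\mathrm{NC}}{}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\shift}{\mathit{shift}}
\newcommand{\nf}[2]{\langle #1,#2\rangle}
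\newcommand{\drawpoints}[1]{\foreach \p in {1,...,#1}{\fill (\p,0) circle (2.2pt); \node[below] at (\p,0) {\small $\p$};}}
\newcommand{\drawarc}[3]{\draw (#1,0) to[bend left=65] node[above,inner sep=1pt] {\scriptsize $#3$} (#2,0);}

\title{A normal form for an action on set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marberg defined an action of a power of an abelian group on labeled set partitions, classified its orbits, and deduced refinements of Coker's identity in types A, B and D. We give a shorter, self-contained proof of these results. A labeled partition of an $(n+1)$-set is encoded by a labeled partition of an $n$-set together with a function on its singletons, and the action simply translates that function. The orbits can then be read off, and the identities are specializations of one binomial expansion. Types B and D require only one further count.
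\end{abstract}

\section{Introduction}

An \emph{arc} of a partition $\Lambda$ of a finite set of integers is a pair $(i,j)$ in which $i<j$ are successive elements of one block. We write $\Arc(\Lambda)$ for the set of arcs, and call an arc \emph{short} if $j=i+1$ and \emph{long} otherwise. Say that two distinct pairs \emph{clash} if they have the same left end or the same right end. A set of pairs $(i,j)$ with $i<j$ is the arc set of a partition exactly when it is free of clashes, the blocks being the paths that it forms. Two arcs $(i,k)$ and $(j,l)$ \emph{cross} if $i<j<k<l$. A partition is \emph{noncrossing} if no two of its arcs cross, and \emph{poor} if no block has more than two elements.

Fix additive abelian groups $\bA$ and $\bB$, not necessarily finite, and put $[n]=\{1,\dots,n\}$. Let $\Pi(n,\bA,\bB)$ be the set of partitions of $[n]$ with long arcs labeled by nonzero elements of $\bA$ and short arcs labeled by nonzero elements of $\bB$. Let $\NC(n,\bA,\bB)$ be the subset of noncrossing elements, and $\Lin(n,\bB)$ the subset of elements without long arcs. We list only one group when $\bA=\bB$, and none when $\bA=\bB=\ZZ/2\ZZ$, which is the unlabeled case. Motivated by products of supercharacters of the unitriangular group, Marberg \cite{M} introduced the following operation.

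\begin{definition}\label{action}
For $\alpha\in\Lin(n,\bB)$ and $\Lambda\in\Pi(n,\bA,\bB)$, form $\alpha+\Lambda$ in three steps. Superimpose the arcs of $\alpha$ and $\Lambda$, merging equal arcs and adding their labels. Discard the shorter arc of each clashing pair. Then discard the arcs with label zero.
\end{definition}

For example, if $\alpha$ has label $\alpha_j$ on $(j,j+1)$, and no label below is zero, then
\begin{equation}\label{example}
\alpha+
\begin{tikzpicture}[scale=0.75,baseline=0pt]
\drawpoints{6}\drawarc{1}{5}{a}\drawarc{2}{3}{b}\drawarc{5}{6}{c}
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[scale=0.75,baseline=0pt]
\drawpoints{6}\drawarc{1}{5}{a}\drawarc{2}{3}{b+\alpha_2}\drawarc{3}{4}{\alpha_3}\drawarc{5}{6}{c+\alpha_5}
\end{tikzpicture}.
\end{equation}

The main theorem of \cite{M}, Theorem 3.3 there, classifies the orbits of this action and gives their sizes. From it Marberg derives two-variable identities \cite[Theorem 3.4]{M}, and he extends both results to types B and D \cite[Theorems 6.6 and 6.7]{M}. The best known special cases are the identities of Coker \cite{Coker} and Riordan \cite{Riordan},
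\begin{align}
\sum_{k}\frac{1}{n+1}\binom{n+1}{k}\binom{n+1}{k+1}x^k&=\sum_{k}\cC_k\binom{n}{2k}x^k(1+x)^{n-2k},\label{coker}\\
\sum_{k}\binom{n}{k}^2x^k&=\sum_{k}\binom{2k}{k}\binom{n}{2k}x^k(1+x)^{n-2k},\label{riordan}
\end{align}
where $\cC_k=\frac{1}{k+1}\binom{2k}{k}$. Other combinatorial proofs of these two appear in \cite{CYY,CWZ}, and \eqref{coker} is equivalent to a formula of Simion and Ullman \cite{SU}.

We prove all four of Marberg's theorems from a normal form in which the action is a translation. The proof in \cite{M}, which is the only proof of the orbit theorems that we know, passes to matrices, selects a representative of each orbit, and counts the empty hooks of its matrix. Each sum in the identities then has its own counting argument, and the inverse identities use inclusion-exclusion. In types B and D the argument also relies on an uncrossing algorithm, on Athanasiadis's enumeration of nonnesting partitions \cite{Ath}, on symmetric Dyck paths, and on recurrences for Motzkin polynomials. Here the orbit theorem follows in three sentences from Lemma~\ref{normal}, every sum comes from the expansion \eqref{appell}, and the auxiliary theory in types B and D is replaced by the recursion \eqref{rec}. The only result that we quote is that $\cC_k$ counts the Dyck paths with $2k$ steps.

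\begin{remark}
The unlabeled bijection behind the normal form is not new. It is the reduction algorithm of Chen, Deng and Du \cite{CDD}, who allow loops in the noncrossing case and deduce the Simion--Ullman formula. Gil and Tirrell \cite{GT} describe its inverse for all partitions, determine its effect on crossings, and obtain binomial transform identities; see also \cite{LK}. Marberg uses the loop-free case to index orbits. What we add is that, once the loops are kept and labeled, this bijection trivializes the action, and does so compatibly with the symmetry defining types B and D. In type A this streamlines known ingredients; in types B and D it removes most of them.
\end{remark}

Section~\ref{sec-normal} establishes the normal form, and Section~\ref{sec-A} derives the theorems in type A. Section~\ref{sec-other} restricts the normal form to symmetric partitions, and Section~\ref{sec-BD} derives the theorems in types B and D.

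\section{An equivalent definition}\label{sec-normal}

For $\Gamma\in\Pi(n,\bA)$, let $S(\Gamma)$ be the set of $j$ such that $\{j\}$ is a block. Given any function $f:S(\Gamma)\to\bB$, let $\nf{\Gamma}{f}$ consist of
\begin{itemize}
\item a long arc $(i,j+1)$ for each arc $(i,j)$ of $\Gamma$, with the same label;
\item a short arc $(j,j+1)$ with label $f(j)$, for each $j\in S(\Gamma)$ with $f(j)\neq0$.
\end{itemize}
The shift map of \cite{M} is $\shift(\Gamma)=\nf{\Gamma}{0}$. We regard $\alpha\in\Lin(n+1,\bB)$ as the function $[n]\to\bB$ sending $j$ to the label of $(j,j+1)$, or to $0$ if that arc is absent. Two arcs $(i,j)$ and $(j,l)$ are said to \emph{meet} at $j$.

\begin{lemma}\label{normal}
Let $n\geq0$.
\begin{enumerate}
\item[(1)] The map $(\Gamma,f)\mapsto\nf{\Gamma}{f}$ is a bijection onto $\Pi(n+1,\bA,\bB)$.
\item[(2)] For $\alpha\in\Lin(n+1,\bB)$ we have $\alpha+\nf{\Gamma}{f}=\nf{\Gamma}{f+\alpha|_{S(\Gamma)}}$.
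\item[(3)] The crossings of $\nf{\Gamma}{f}$ are the images of the pairs of arcs of $\Gamma$ that cross or meet. In particular, $\nf{\Gamma}{f}$ is noncrossing if and only if $\Gamma$ is poor and noncrossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $(i,j+1)$ by $(i,j)$ identifies the possible arcs on $[n+1]$ with the pairs $i\leq j$ in $[n]$, and neither creates nor destroys clashes. Short arcs become loops $(j,j)$. Two loops never clash, and $(j,j)$ clashes with a pair $(i,k)$, $i<k$, exactly when $j\in\{i,k\}$. So a clash-free set consists of the arcs of a partition $\Gamma$ of $[n]$ and loops at any subset of $S(\Gamma)$. This is (1).

For the same reason, Definition~\ref{action} discards the arcs $(j,j+1)$ of $\alpha$ with $j\notin S(\Gamma)$, adds $\alpha(j)$ to $f(j)$ for $j\in S(\Gamma)$, and leaves the long arcs alone. This is (2).

Finally, the condition $i<j<k+1<l+1$ for $(i,k+1)$ and $(j,l+1)$ to cross reads $i<j\leq k<l$. It says that $(i,k)$ and $(j,l)$ are not loops and that they cross or meet. This is (3).
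\end{proof}

In \eqref{example}, for instance, $\Gamma=\{\{1,4\},\{2\},\{3\},\{5\}\}$, and $f=(b,0,c)$ is translated by $(\alpha_2,\alpha_3,\alpha_5)$. Part (2) also shows that $+$ is an action of the group $\Lin(n+1,\bB)\cong\bB^n$.

\section{Identities for classical set partitions}\label{sec-A}

We can now prove the main theorem \cite[Theorem 3.3]{M}.

\begin{theorem}\label{orbits}
For $n\geq0$, sending $\Gamma$ to the orbit of $\shift(\Gamma)$ gives bijections
\begin{align*}
\Pi(n,\bA)&\to\{\Lin(n+1,\bB)\text{-orbits in }\Pi(n+1,\bA,\bB)\},\\
\{\text{poor elements of }\NC(n,\bA)\}&\to\{\Lin(n+1,\bB)\text{-orbits in }\NC(n+1,\bA,\bB)\}.
\end{align*}
The orbit of $\shift(\Gamma)$ has cardinality $|\bB|^{|S(\Gamma)|}$.
\end{theorem}

\begin{proof}
Every function $S(\Gamma)\to\bB$ extends to $[n]$, so by Lemma~\ref{normal}(2) the orbit of $\nf{\Gamma}{0}$ is $\{\nf{\Gamma}{f}:f\in\bB^{S(\Gamma)}\}$. By part (1) of the lemma, these sets partition $\Pi(n+1,\bA,\bB)$ and have the stated cardinalities. Part (3) identifies those that make up $\NC(n+1,\bA,\bB)$.
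\end{proof}

Give an unlabeled partition a factor $x$ for each long arc and $y$ for each short arc, and let $\cB_n(x,y)$ and $\cN_n(x,y)$ be the total weights of $\Pi(n)$ and $\NC(n)$. Let $\cB_n(x)$, $\cF_n(x)$ and $\cM_n(x)$ be the sums of $x^{|\Arc(\Gamma)|}$ over $\Pi(n)$, over the elements of $\Pi(n)$ without singletons, and over the poor elements of $\NC(n)$, respectively.

Write $d_r$ for the number of noncrossing perfect matchings of $r$ points. Reading left ends as up steps and right ends as down steps is a bijection from these matchings to Dyck paths, since each right end must be joined to the nearest unmatched left end before it. Hence $d_{2k}=\cC_k$ and $d_{2k+1}=0$. The next result is \cite[Theorem 3.4]{M}.

\begin{theorem}\label{identities}
For $n\geq0$ we have
\begin{enumerate}
\item[(1)] $\displaystyle\cB_{n+1}(x,y)=\sum_k\binom nk\cB_k(x)y^{n-k}=\sum_k\binom nk\cF_k(x)(1+y)^{n-k}$;
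\item[(2)] $\displaystyle\cN_{n+1}(x,y)=\sum_k\binom nk\cM_k(x)y^{n-k}=\sum_k\cC_k\binom n{2k}x^k(1+y)^{n-2k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_n(t)=\sum_\Gamma x^{|\Arc(\Gamma)|}t^{|S(\Gamma)|}$, where $\Gamma$ runs over $\Pi(n)$ for (1) and over the poor elements of $\NC(n)$ for (2). In $\nf{\Gamma}{f}$ each singleton of $\Gamma$ independently contributes either nothing or a short arc, so by Lemma~\ref{normal} the left side is $P_n(1+y)$.

Both families are closed under inserting and deleting singletons, with renumbering. Color each singleton $t$ or $u$, and delete those colored $u$. This gives
\begin{equation}\label{appell}
P_n(t+u)=\sum_k\binom nkP_k(t)u^{n-k}.
\end{equation}
The two sums are the cases $(t,u)=(1,y)$ and $(t,u)=(0,1+y)$. Indeed, $P_k(1)$ and $P_k(0)$ are $\cB_k(x)$ and $\cF_k(x)$ in (1), and $\cM_k(x)$ and $d_kx^{k/2}$ in (2).
\end{proof}

\begin{remark}
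The case $(t,u)=(1+y,-1-y)$ of \eqref{appell} is
\begin{equation}\label{inverse}
\sum_k(-1)^{n-k}\binom nk(1+y)^{n-k}P_k(1+y)=P_n(0),
\end{equation}
which gives both inverse identities of \cite[Corollary 3.5]{M}.
\end{remark}

\section{Analogues in other types}\label{sec-other}

Put $[\pm n]=\{\pm1,\dots,\pm n\}$. The \emph{mirror} of a pair $(i,j)$ is $(-j,-i)$. A labeled partition of $\{0\}\cup[\pm n]$ or $[\pm n]$ is \emph{symmetric} if the mirror of each arc is a different arc with the opposite label. Thus there are no arcs $(-i,i)$, as in \cite{M}; we make this part of the definition because the labels may have order two.

Let $\Pi^\B(n,\bA,\bB)$ and $\Pi^\D(n,\bA,\bB)$ be the sets of symmetric partitions of $\{0\}\cup[\pm n]$ and of $[\pm n]$, labeled as before. For $\X\in\{\B,\D\}$, let $\Lin^\X(n,\bB)$ consist of the elements without long arcs, and $\tNC^\X(n,\bA,\bB)$ of those in which an arc may cross only its own mirror. A partition is \emph{B-poor} if no block has more than two nonzero elements. In type D this just means poor.

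We transport $+$, $\shift$ and $\nf{\Gamma}{f}$ along the order-preserving bijections of these ground sets with $[2n+1]$ and $[2n]$. This does not affect which arcs are short, because $(-1,1)$ is never an arc. Thus $\Gamma$ and $\nf{\Gamma}{f}$ live either on $[\pm n]$ and $\{0\}\cup[\pm n]$, or on $\{0\}\cup[\pm n]$ and $[\pm(n+1)]$. Call $f$ \emph{odd} if $f(-j)=-f(j)$ for all $j$ in its domain, and $f(0)=0$ when $0$ is in its domain.

\begin{lemma}\label{symmetric}
In both cases the following hold.
\begin{enumerate}
\item[(1)] $\nf{\Gamma}{f}$ is symmetric if and only if $\Gamma$ is symmetric and $f$ is odd.
\item[(2)] A symmetric $\nf{\Gamma}{f}$ has only mirror crossings if and only if $\Gamma$ has only mirror crossings and is B-poor.
\end{enumerate}
\end{lemma}

\begin{proof}
Redraw each ground set with unit spacing, centered at the origin. An arc or loop $(i,j)$ is then sent to $(i-\frac12,j+\frac12)$, and this map commutes with taking mirrors. The mirror of the loop at $j$ is the loop at $-j$, which is a different loop unless $j=0$. This proves (1).

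By Lemma~\ref{normal}(3), the first condition in (2) says that any two arcs of $\Gamma$ that cross or meet are mirrors. Two arcs meeting at $j$ are mirrors exactly when $j=0$. So the requirement on meeting arcs is that no nonzero point lie on two arcs. Since the block of $0$, if there is one, is its own negative, this says that $\Gamma$ is B-poor.
\end{proof}

It remains to count the analogues of noncrossing perfect matchings. Let $c^\X_m$ be the number of elements of $\tNC^\X(m)$ in which each nonzero point lies on exactly one arc. Such a partition has $m$ or $m+1$ arcs, according as $0$ lies on no arc or on two, and so it has $\lceil m/2\rceil$ mirror pairs of arcs.

\begin{lemma}\label{count}
We have $c^\B_m=\binom{m}{\lfloor m/2\rfloor}$. Moreover $c^\D_m=c^\B_m$ for even $m$, and $c^\D_m=0$ for odd $m$.
\end{lemma}

\begin{proof}
Write $c_m=c_m^\X$, and put $\varepsilon=1$ in type B and $\varepsilon=0$ in type D. For $m\geq1$, the point $m$ is joined to $j$ or $-j$ for some $0\leq j<m$. Call this arc and its mirror the \emph{outer} arcs. There are two choices for them if $j>0$, and $\varepsilon$ choices if $j=0$. No other arc touches $\pm m$ or $\pm j$. Nor can another arc pass over $j$ or $-j$, for it would cross the outer arc joining that point to $m$ or $-m$.

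The other arcs are therefore confined to the three intervals between the points $-m,-j,j,m$. Conversely, an arc inside one of these intervals crosses no arc that is not inside the same interval. So we may choose freely a noncrossing perfect matching of the $m-1-j$ points of the right interval, which determines the left one, and, if $j>0$, a partition counted by $c_{j-1}$ in the middle. Hence $c_0=1$ and
\begin{equation}\label{rec}
c_m=\varepsilon\,d_{m-1}+2\sum_{j=1}^{m-1}c_{j-1}\,d_{m-1-j}\qquad(m\geq1).
\end{equation}

The same recursion counts the walks with $m$ steps $\pm1$ that start in $\{0,\varepsilon\}$ and end at $0$. A walk that avoids $0$ until its end is a Dyck path based at height $1$ followed by a down step, which gives the first term. In any other walk, let $j-1$ be the time of the last visit to $0$ before the end. What follows is an up step, a Dyck path with $m-1-j$ steps and a down step, or the reflection of such a sequence. This gives the sum. Finally, the walks in question are those that start at $0$ for even $m$, or at $1$ for odd $m$, and have $\lfloor m/2\rfloor$ up steps.
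\end{proof}

\begin{remark}
Cutting a walk into signed excursions is a standard device. Callan and Smiley \cite{CS} use Dyck paths with marked returns in a similar way to count noncrossing partitions fixed by a reflection.
\end{remark}

\section{Identities in types B and D}\label{sec-BD}

Write $S^+(\Gamma)$ for the set of positive elements of $S(\Gamma)$. The orbit theorem in these types \cite[Theorem 6.6]{M} reads as follows.

\begin{theorem}\label{b-orbits}
For $n\geq0$, sending $\Gamma$ to the orbit of $\shift(\Gamma)$ gives bijections
\begin{align*}
\Pi^\D(n,\bA)&\to\{\Lin^\B(n,\bB)\text{-orbits in }\Pi^\B(n,\bA,\bB)\},\\
\Pi^\B(n,\bA)&\to\{\Lin^\D(n+1,\bB)\text{-orbits in }\Pi^\D(n+1,\bA,\bB)\},\\
\{\text{poor elements of }\tNC^\D(n,\bA)\}&\to\{\Lin^\B(n,\bB)\text{-orbits in }\tNC^\B(n,\bA,\bB)\},\\
\{\text{B-poor elements of }\tNC^\B(n,\bA)\}&\to\{\Lin^\D(n+1,\bB)\text{-orbits in }\tNC^\D(n+1,\bA,\bB)\}.
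\end{align*}
The orbit of $\shift(\Gamma)$ has cardinality $|\bB|^{\lfloor s/2\rfloor}$, where $s=|S(\Gamma)|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{symmetric}(1), the symmetric partitions are the $\nf{\Gamma}{f}$ with $\Gamma$ symmetric and $f$ odd, and the acting group consists of all odd functions $\alpha$. An odd function is freely determined by its values at positive points. So by Lemma~\ref{normal}(2) the orbit of $\nf{\Gamma}{0}$ consists of all $\nf{\Gamma}{f}$ with $f$ odd, and is a copy of $\bB^{S^+(\Gamma)}$, where $|S^+(\Gamma)|=\lfloor s/2\rfloor$. Lemma~\ref{symmetric}(2) gives the last two bijections.
\end{proof}

Define $\cB^\X_n(x,y)$ and $\cN^\X_n(x,y)$ as the total weights of $\Pi^\X(n)$ and $\tNC^\X(n)$, now with one factor $x$ or $y$ for each mirror pair of long or short arcs. Let $\cB^\B_n(x)$, $\widetilde\cF^\B_n(x)$, $\cM^\B_n(x)$ and $\widetilde\cM^\B_n(x)$ be the sums of $x^{|\Arc(\Gamma)|/2}$ over $\Pi^\B(n)$, over the elements of $\Pi^\B(n)$ without nonzero singletons,\footnote{The displayed definition of $\widetilde\cF^\B_n$ in the arXiv version of \cite{M} has $\tNC^\B(n)$ in place of $\Pi^\B(n)$. This is a misprint, as the proof of Proposition 6.4 there shows.} over the poor elements of $\tNC^\B(n)$, and over its B-poor elements, respectively. We obtain \cite[Theorem 6.7]{M}.

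\begin{theorem}\label{b-identities}
For $n\geq0$ we have
\begin{enumerate}
\item[(1)] $\displaystyle\cB^\B_n(x,y)=\sum_k\binom nk\cB_k(2x)y^{n-k}=\sum_k\binom nk\cF_k(2x)(1+y)^{n-k}$;
\item[(2)] $\displaystyle\cB^\D_{n+1}(x,y)=\sum_k\binom nk\cB^\B_k(x)y^{n-k}=\sum_k\binom nk\widetilde\cF^\B_k(x)(1+y)^{n-k}$;
\item[(3)] $\displaystyle\cN^\B_n(x,y)=\sum_k\binom nk\cM^\B_k(x)y^{n-k}=\sum_k\binom{2k}k\binom n{2k}x^k(1+y)^{n-2k}$;
\item[(4)] $\displaystyle\cN^\D_{n+1}(x,y)=\sum_k\binom nk\widetilde\cM^\B_k(x)y^{n-k}=\sum_k\binom nk\binom k{\lfloor k/2\rfloor}x^{\lceil k/2\rceil}(1+y)^{n-k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_n(t)=\sum_\Gamma x^{|\Arc(\Gamma)|/2}t^{|S^+(\Gamma)|}$, summed over the family in the table below. An odd $f$ chooses independently, for each $j\in S^+(\Gamma)$, whether to add a mirror pair of short arcs. So the left side is $P_n(1+y)$ by Lemmas~\ref{normal} and~\ref{symmetric}. Each family is closed under inserting and deleting pairs of singletons $\{j\},\{-j\}$ with $j>0$, and coloring these pairs proves \eqref{appell} again. We take $(t,u)=(1,y)$ and $(0,1+y)$ as before, using the following values.
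\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
&\text{family}&P_k(1)&P_k(0)\\\hline
(1)&\Pi^\D(k)&\cB_k(2x)&\cF_k(2x)\\
(2)&\Pi^\B(k)&\cB^\B_k(x)&\widetilde\cF^\B_k(x)\\
(3)&\text{poor elements of }\tNC^\D(k)&\cM^\B_k(x)&c^\D_k\,x^{\lceil k/2\rceil}\\
(4)&\text{B-poor elements of }\tNC^\B(k)&\widetilde\cM^\B_k(x)&c^\B_k\,x^{\lceil k/2\rceil}
\end{array}
\]
For the first row, a partition of $[\pm k]$ is symmetric exactly when negation permutes its blocks and fixes none, since a fixed block has an arc $(-i,i)$ in its middle. Taking absolute values gives a partition of $[k]$. A block of size $b$ lifts in $2^{b-1}$ ways, each with $b-1$ mirror pairs of arcs, so the effect is to replace $x$ by $2x$. For the third row, the block of $0$ has odd size, so in a poor element of $\tNC^\B(k)$ it is $\{0\}$ and may be deleted. The remaining entries hold by definition, and Lemma~\ref{count} supplies $c^\D_k$ and $c^\B_k$.
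\end{proof}

With these four choices of $P_n$, equation \eqref{inverse} becomes \cite[Corollary 6.9]{M}. We finish with the case $y=x$, which includes \cite[Proposition 5.5]{M}.

\begin{corollary}
Identities \eqref{coker} and \eqref{riordan} hold, and their common values are $\cN_{n+1}(x,x)$ and $\cN^\B_n(x,x)$. Moreover $\cN^\D_{n+1}(x,x)=\sum_k\binom nk\binom{n+1}kx^k$.
\end{corollary}

\begin{proof}
We use a standard double count. Give weight $x^{|V|}$ to each pair of subsets $U,V\subseteq[n]$ with $|U|=|V|+e$, where $e\in\{0,1\}$. Sorting the pairs first by $|V|$ and then by $|V\setminus U|$ gives
\begin{equation}\label{subsets}
\sum_k\binom n{k+e}\binom nkx^k=\sum_k\binom n{2k+e}\binom{2k+e}kx^k(1+x)^{n-2k-e}.
\end{equation}
For $e=0$ this is \eqref{riordan}. For $e=1$, with $n+1$ in place of $n$, it is $n+1$ times \eqref{coker}, because $\binom{n+1}{2k+1}\binom{2k+1}k=(n+1)\binom n{2k}\cC_k$. Theorems~\ref{identities}(2) and~\ref{b-identities}(3) identify the right sides. Finally, set $y=x$ in the last sum of Theorem~\ref{b-identities}(4). Its terms of even index give \eqref{subsets} with $e=0$, and those of odd index give $x$ times \eqref{subsets} with $e=1$. The total is $\sum_k\binom nk\bigl(\binom nk+\binom n{k-1}\bigr)x^k$, as claimed.
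\end{proof}

\end{document}
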